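\documentclass[11pt,a4paper]{article}
\usepackage[hmarginratio=1:1,bmargin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{titlesec}
\titleformat{\section}[hang]{\center\Large\bf}{\thesection.}{0.5cm}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{MT}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cd}{\mathrm{cd}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\dlog}{\mathrm{dlog}\,}
\newcommand{\oSK}{\overline{SK}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bb}[1]{\mathbb{#1}}

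\title{Relations among norms from homogeneous spaces and the cohomological dimension of arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Izquierdo and Lucchini Arteche characterized the perfect fields of cohomological dimension at most $q+1$ by the surjectivity of a norm map, from zero-cycles with coefficients in $K_q^M$ on a homogeneous space to Milnor $K$-theory. We show that an arbitrary field has cohomological dimension at most $q+1$, in the sense of Kato, exactly when this map is bijective for all iterated fibrations in homogeneous spaces under unirational groups. Injectivity alone already characterizes the dimension. We also determine for which linear groups, and for which smooth proper varieties, the norm is bijective over all such fields.\\

\textbf{MSC Classes:} primary 12G10, 19D45; secondary 11E72, 14C25, 14M17.
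\end{abstract}

\section{Introduction}

Kato and Kuzumaki proposed in \cite{KK} to read the cohomological dimension of a field on norms in Milnor $K$-theory. Given a scheme $Z$ of finite type over a field $K$ and an integer $q\geq 0$, they considered the image of the map
\[N:\ C_q(Z):=\bigoplus_{z\in Z\text{ closed}}K_q^M(K(z))\longrightarrow K_q^M(K).\]
Their conjectures, in which $Z$ is a hypersurface of small degree, are false in general. Izquierdo and Lucchini Arteche found in \cite{ILA} that homogeneous spaces behave better. A perfect field $K$ satisfies $\cd(K)\leq q+1$ if and only if $N$ is onto for all homogeneous spaces of connected linear groups over finite extensions of $K$.\\

Over an imperfect field of characteristic $p$, their theorem concerns torsors under reductive groups, and it only detects the separable cohomological dimension. Kato's cohomological dimension also involves $[K:K^p]$. No surjectivity statement for smooth varieties can bound this degree, because smooth varieties have points over separably closed fields. In this article we show that the missing information lies in the \emph{kernel} of $N$.

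For a proper $K$-scheme $X$, the map $N$ factors through
\[SK_q(X):=\mathrm{Coker}\Big(\bigoplus_{\dim\overline{\{x\}}=1}K_{q+1}^M(K(x))\xrightarrow{\ \partial\ }C_q(X)\Big),\]
which is $\CH_0(X)$ when $q=0$. In this article, a \emph{variety} is always smooth, separated and geometrically integral. Since smooth compactifications need not exist, we attach to a variety $Z$ the quotient $\oSK_q(Z)$ of $C_q(Z)$ by the cycles that vanish in $SK_q(X)$ for every morphism from $Z$ to a proper scheme $X$. If $Z$ is open in a proper variety $X$, then $\oSK_q(Z)=SK_q(X)$ by Proposition \ref{birational}.

A \emph{unirational group} is a smooth connected linear group that is unirational as a variety. Reductive groups are unirational, and so are all smooth connected linear groups over a perfect field. Stabilizers of homogeneous spaces are arbitrary group schemes. A field extension is \emph{of homogeneous type} if it is a finite tower $F_0\subset\dots\subset F_n$ in which $F_{i+1}$ is the function field of a homogeneous space under a unirational $F_i$-group. An \emph{iterated homogeneous space} is a variety whose function field is of homogeneous type over the base field.

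\begin{MT}
Let $q\geq 0$ and let $K$ be any field. The following are equivalent.
\begin{itemize}
\item[(a)] The field $K$ has cohomological dimension at most $q+1$.
\item[(b)] For every finite extension $L/K$ and every iterated homogeneous space $Z$ over $L$, the norm $N:\oSK_q(Z)\to K_q^M(L)$ is bijective.
\item[(c)] For all such $L$ and $Z$, the norm is injective.
\end{itemize}
\end{MT}

The implication (a)$\Rightarrow$(b) holds over any base, with no condition on the degenerate fibres.

\begin{theorem}\label{relative}
Assume that $\cd(K)\leq q+1$. Let $f:Y\to X$ be a dominant morphism of proper $K$-varieties such that $K(Y)/K(X)$ is of homogeneous type. Then $f_*:SK_q(Y)\to SK_q(X)$ is an isomorphism.
\end{theorem}

We also find the exact scope of (a)$\Rightarrow$(b), among proper varieties and among linear groups.

\begin{theorem}\label{transfer}
For a proper variety $X$ over a field $k$, the following are equivalent.
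\begin{itemize}
\item[(a)] $N:SK_q(X_K)\to K_q^M(K)$ is bijective for all $q$ and all $K/k$ with $\cd(K)\leq q+1$.
\item[(b)] $\deg:\CH_0(X_F)\to\bb Z$ is bijective for all $F/k$ with $\cd(F)\leq 1$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{groups}
For a smooth connected linear group $G$ over a field $k$ of characteristic $p>0$, the following are equivalent.
\begin{itemize}
\item[(a)] $N:\oSK_q(Z)\to K_q^M(K)$ is onto for all $q$, all $K/k$ with $\cd(K)\leq q+1$ and all homogeneous spaces $Z$ under $G_K$.
\item[(b)] All these maps are bijective.
\item[(c)] $G_F$ is unirational for every extension $F/k$ with $[F:F^p]\leq p$.
\end{itemize}
\end{theorem}

\begin{remark}
To prove (c)$\Rightarrow$(a) in the Main Theorem, we only use Severi--Brauer bundles over open subsets of $\bb P^1$. We do not know whether bijectivity for homogeneous spaces alone forces $[K:K^p]\leq p^{q+1}$.
\end{remark}

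The closest earlier results are the following.
\begin{itemize}
\item[$\bullet$] Surjectivity in (b) follows from \cite{ILA} over perfect fields, and for reductive torsors over any field. For $q=0$, Lourdeaux and Zidani \cite{LZ} treat unirational groups; we use their theorem on torsors.
\item[$\bullet$] Injectivity for Severi--Brauer varieties amounts, when $q=1$, to the vanishing of $SK_1$ of central simple algebras in dimension $2$, which goes back to Yanchevski\u{\i}. For general $q$ and prime degree different from $p$, it is due to Kahn and Levine \cite{KL}; see also Matsukawa \cite[Prop.~C.4]{Mat}. Their theorem is our starting point.
\item[$\bullet$] In characteristic $0$, the analogue of Theorem \ref{transfer} for the image of $N$ is the transfer principle of \cite{ILA2}.
\end{itemize}

Section \ref{gener} contains two facts on the cohomological dimension, and Section \ref{converse} proves (c)$\Rightarrow$(a). In Section \ref{main} we prove (a)$\Rightarrow$(b), together with Theorems \ref{relative} and \ref{transfer}, in three steps.
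\begin{itemize}
\item[(1)] We strengthen the bijectivity of $N$ to a birational property that is stable under fibrations. This needs no resolution of singularities and keeps the $p$-torsion.
\item[(2)] We prove this property for Severi--Brauer varieties of prime degree, and we treat their inseparable degenerations. This lets us assume that a variety has a rational point as soon as it has one over all fields of dimension at most $1$.
\item[(3)] We argue by d\'evissage on the stabilizers. Infinitesimal stabilizers are reduced to commutative ones by lifting a derivation.
\end{itemize}
Theorem \ref{groups} is proved in Section \ref{optimal}.

\subsection*{Preliminaries on cycle modules and unirational groups}

The letter $p$ denotes the characteristic, and conditions involving $p$ are void in characteristic $0$. We normalize residues by $\partial\{\pi,u_1,\dots,u_j\}=\{\bar u_1,\dots,\bar u_j\}$.

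A cycle module $M$ over $K$ \cite[\S1--2]{Rost} assigns a group $M(E)$ to each finitely generated extension $E/K$. It has restrictions, norms, and residues $\partial_v$ for \emph{geometric} valuations, that is, discrete valuations whose ring $\mathcal O_v$ is a localization of a finitely generated $K$-algebra. We use the following rules, with Rost's labels:
\begin{itemize}
\item[$\bullet$] the base change formula for norms (R1c);
\item[$\bullet$] residues commute with restrictions of ramification index $1$ (R3a);
\item[$\bullet$] $\partial_v\circ N=\sum_{w|v}N\circ\partial_w$ (R3b);
\item[$\bullet$] $\partial\circ\partial=0$ on local schemes of dimension $2$ (C);
\item[$\bullet$] the reciprocity law on proper curves (RC).
\end{itemize}
Milnor $K$-theory is a cycle module, and so is $E\mapsto\bigoplus_jSK_j(X_E)$ for a proper $K$-scheme $X$ \cite[Thm.~7.3]{Rost}.\\

Quotients and derived subgroups of unirational groups are unirational. We also need three less obvious facts.
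\begin{itemize}
\item[(U1)] Unirationality of a group can be tested after a separable field extension, and it passes to Cartan subgroups \cite[Thm.~1.6, Prop.~7.12]{Ros1}.
\item[(U2)] A commutative unirational $k$-group is a quotient of $R_{A/k}\bb G_m$ for a finite $k$-algebra $A$. This follows from the theory of generalized Jacobians \cite[proof of Thm.~1.3]{Ros3}. (By Weil restriction, it suffices to know it over the separable closure $k_s$.)
\item[(U3)] If $\cd(F)\leq 1$ and $G$ is a unirational $F$-group, then $H^1(F,G)=1$ \cite[Thm.~A]{LZ}. For $F$ perfect or $G$ reductive, this is due to Steinberg and to Borel and Springer.
\end{itemize}

\section{Two facts on the cohomological dimension}\label{gener}

For a prime $\ell$, write $H^{n+1}_\ell(K)=H^{n+1}(K,\bb Z/\ell(n))$. For $\ell=p$ this is $H^1(K,\Omega^n_{\log})$, a quotient of $\Omega_K^n$. These groups form a module over Milnor $K$-theory, with corestrictions satisfying the projection formula, and $H^2_\ell(K)=\Br(K)[\ell]$. We have $K_n^M(K)/\ell=H^n(K,\bb Z/\ell(n))$ by the theorems of Rost--Voevodsky and Bloch--Gabber--Kato. If $\ell=p$ or $\mu_\ell\subset K$, then $H^{n+1}_\ell(K)$ is generated by the products $\chi\cup\beta$ with $\chi\in H^1(K,\bb Z/\ell)$ and $\beta\in K_n^M(K)$.

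\begin{definition}[Kato \cite{Kato}]
We have $\cd(K)\leq n$ if $[K:K^p]\leq p^n$ and $H^{n+1}_\ell(L)=0$ for all primes $\ell$ and all finite extensions $L/K$.
\end{definition}

The next lemma is standard away from $p$. We include the proof since we need it at $p$.

\begin{lemma}\label{dim}
Assume that $\cd(K)\leq n$.
\begin{itemize}
\item[(i)] The norm $K_n^M(L)\to K_n^M(K)$ is onto for every finite extension $L/K$.
\item[(ii)] If $E/K$ is finitely generated of transcendence degree $d$, then $\cd(E)\leq n+d$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Restriction and corestriction reduce us to the case where $L/K$ has prime degree $\ell$ and is cyclic or purely inseparable. We may then work modulo $\ell$. In the cyclic case, the cokernel of the norm embeds in $H^{n+1}(K,I\otimes\bb Z/\ell(n))$, where $I$ is the augmentation ideal of $\bb F_\ell[\mathrm{Gal}(L/K)]$. This group vanishes since $I$ is a successive extension of trivial modules. In the inseparable case, $K_n^M(K)/p\subset\Omega^n_K$ is generated by symbols whose entries form a $p$-basis. These are norms from $K^{1/p}$, which contains $L$.

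(ii) Away from $p$, see \cite[II.4.2]{GC}. At $p$ we may assume $d=1$. Then $[E:E^p]=p[K:K^p]$, and it suffices to show that $H^{n+2}_p(E)=0$ for all such $E$. If $[K:K^p]<p^n$, then $\Omega_E^{n+1}=0$. So assume that $K$ has a $p$-basis $u_1,\dots,u_n$.

We have $E_0\subset E\subset E_0^{1/p^m}$ with $E_0$ finite and separable over some $K(t)$. The symbol of a $p$-basis of $E$ is a norm from $E^{1/p^m}$, hence from $E_0^{1/p^m}\cong E_0$. The corestriction from this last field to $H^{n+2}_p(E)$ is therefore onto, and we may assume $E=E_0$. Every class is then of the form $\alpha\cup\{u_1,\dots,u_n\}$ with $\alpha\in\Br(E)[p]$. By Tsen's theorem, $\alpha$ vanishes over $E\otimes_KL$ for some finite $L/K$. By (i), $\{u_1,\dots,u_n\}$ is a norm from $L$, so the class is zero.
\end{proof}

\section{Injectivity of the norm bounds the dimension}\label{converse}

We recall the first two terms of the ramification filtration over $L((s))$; for $\ell=p$ see \cite{Izh} or \cite[Thm.~4.3]{Tot}. The map
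\[H^{n+1}_\ell(L)\oplus H^n_\ell(L)\to H^{n+1}_\ell(L((s))),\qquad (x,y)\mapsto x+y\cup\{s\}\]
is injective. If $\ell=p$, its image contains the forms $h\,\dlog y_1\wedge\dots\wedge\dlog y_n$ with $h\in L[[s]]$, and $\omega\mapsto s^{-1}\omega$ embeds $\Omega^n_L$ in its cokernel.

\begin{proposition}\label{easy}
In the Main Theorem, (c) implies (a).
\end{proposition}

\begin{proof}
Let $L/K$ be finite, $b\in L\smallsetminus\{0,1\}$ and $u\in K_q^M(L)$, and put $f=(t-b)/(t-1)$. Let $A$ be an Azumaya algebra of prime degree $\ell$ on an open subset of $\bb P^1_L$, defined and split at $t=1$ and $t=b$. We claim that
\begin{equation}\label{key}
[A]\cup(\{f,u\}+\gamma)=0\ \text{ in }H^{q+3}_\ell(L(t))\quad\text{for some }\gamma\in K^M_{q+1}(L).
\end{equation}
The Severi--Brauer scheme $Z$ of $A$ is an iterated homogeneous space. It has rational points $z_1$ and $z_b$ above $1$ and $b$. Let $X\to\bb P^1$ be a compactification of $Z$. By (c), the cycle $u[z_b]-u[z_1]$ is a boundary on $X$. Pushing forward to $\bb P^1$, we find $\Gamma\in K_{q+1}^M(L(t))$ which has the same residues as $\{f,u\}$ and is a sum of norms from splitting fields of $A_{L(t)}$. Then $\Gamma-\{f,u\}$ is constant by Milnor's exact sequence, and $[A]\cup\Gamma=0$ by the projection formula. This proves \eqref{key}.

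Choose $g\in L(t)^\times$ with a simple zero at $0$, a simple pole at $\infty$, and $g(1)=g(b)=1$. Apply \eqref{key} to the cyclic algebra $(\chi,g)$, where $\chi\in H^1(L,\bb Z/\ell)$. Since $f(\infty)=1$ and $f(0)=b$, completing at $\infty$ and at $0$ gives
\[\chi\cup\gamma=0\quad\text{and}\quad\chi\cup(\{b,u\}+\gamma)=0.\]
Thus $\chi\cup\{b,u\}=0$, and $H^{q+2}_\ell(L)=0$ whenever $\ell=p$ or $\mu_\ell\subset L$. The other cases follow by restriction and corestriction.

It remains to bound $[K:K^p]$. Suppose that $a,b,u_1,\dots,u_q\in K$ are $p$-independent, and put $u=\{u_1,\dots,u_q\}$ and $g=(t-1)(t-b)/t$. Apply \eqref{key} to the cyclic algebra $[g,a)$, whose class is $g\,\dlog a$. The polar part of $g$ is $t$ at $\infty$ and $b/t$ at $0$. Completing at these two points, we get in $\Omega_K^{q+2}$
\[\dlog\{a,\gamma\}=0\quad\text{and}\quad b\,\dlog(\{a,b,u\}+\{a,\gamma\})=0.\]
Hence $\dlog\{a,b,u\}=0$, which contradicts $p$-independence.
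\end{proof}

\section{Proof of the Main Theorem}\label{main}

It suffices to prove our statements after localizing at each prime. \emph{In this section we fix a prime $\ell$, and all the groups $K_j^M$, $C_j$, $SK_j$ and all cycle modules are tensored with $\bb Z_{(\ell)}$.} A pair $(K,q)$ is \emph{admissible} if $\cd(K)\leq q+1$.

\subsection{First step: pairings and good varieties}

Fix a field $K$ and $q\geq0$. For $E/K$ finitely generated of transcendence degree $d$, put $\bK(E)=K^M_{q+d}(E)$. The next definition is modelled on the pairing between zero-cycles and unramified elements of a cycle module, as in \cite{Mer}. We keep only one degree over each field, which will let us push pairings forward.

\begin{definition}
Let $Z$ be a separated $K$-scheme of finite type and $M$ a cycle module. A \emph{pairing} on $Z$ is a family of homomorphisms $\varphi_z:\bK(E)\to M(E)$, for $E/K$ finitely generated and $z\in Z(E)$, such that for all geometric valuations $v$ of $E$:
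\begin{itemize}
\item[(P1)] the $\varphi_z$ commute with restrictions and norms along finite extensions;
\item[(P2)] if $\partial_v\alpha=0$, then $\partial_v\varphi_z(\alpha)=0$;
\item[(P3)] if $z\in Z(\mathcal O_v)$ has reduction $\bar z$, then $\partial_v\varphi_z(\alpha)=\varphi_{\bar z}(\partial_v\alpha)$.
\end{itemize}
We define $\varphi_*:C_q(Z)\to M(K)$ by $\alpha[z]\mapsto N_{K(z)/K}\varphi_z(\alpha)$.
\end{definition}

Pairings pull back along morphisms. The identity of Milnor $K$-theory is a pairing, with $\varphi_*=N$. A proper scheme $X$ carries the \emph{tautological} pairing $\varphi_x(\alpha)=\alpha[x]\in SK_{q+d}(X_E)$. For any pairing on a proper scheme $X$, the map $\varphi_*$ factors through $SK_q(X)$, by (P3) and (RC).

\begin{proposition}\label{birational}
Let $U$ be a dense open subset of a variety $Z$.
\begin{itemize}
\item[(i)] Every pairing $\varphi$ on $U$ extends uniquely to $Z$.
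\item[(ii)] $C_q(Z)$ is generated by $C_q(U)$ and by cycles killed by all pairings on $Z$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $R$ be a regular local ring, essentially of finite type over $K$, with regular parameters $t_1,\dots,t_n$. Suppose that $m\in M(\mathrm{Frac}\,R)$ has no residue at the height one primes other than the $(t_i)$. Apply (C) at the height two primes containing $t_1$. It shows that $\partial_{t_1}m$ has the same property on $R/t_1$, and that $\partial_{t_2}\partial_{t_1}m=-\partial_{t_1}\partial_{t_2}m$. So permuting the $t_i$ multiplies $\partial_tm:=\partial_{t_n}\cdots\partial_{t_1}m$ by the sign of the permutation. In particular $\partial_tm=0$ as soon as one $\partial_{t_i}m$ is zero. In what follows, the assumption on $m$ always holds by (P2).

Let $V\subset Z$ be an open subset with \'etale coordinates $x_1,\dots,x_n$. For $z\in V(E)$, put $t_i=x_i-x_i(z)\in\mathcal O_{V_E,z}$, let $\eta\in U(E(V))$ be the generic point, and define
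\[\psi_z(\alpha)=\partial_t\,\varphi_\eta(\{t_1,\dots,t_n,\alpha\}).\]
By (P3) applied $n$ times, any pairing defined near $z$ that agrees with $\varphi$ at $\eta$ is given by this formula. This proves uniqueness and shows that $\psi=\varphi$ on $U\cap V$. It remains to see that $\psi$ is a pairing on $V$, since these pairings then glue. Property (P1) follows from (R3a) and (R3b).

For (P3), let $z\in V(\mathcal O_v)$ and let $\pi$ be a uniformizer. The local ring of $V\times\Spec\mathcal O_v$ at $\bar z$ has regular parameters $t_1,\dots,t_n,\pi$, and the generic point of the special fibre lies in $U$. By (P3) for $\varphi$,
\[\partial_v\psi_z(\alpha)=(-1)^n\partial_{\bar t}\,\partial_\pi\varphi_\eta(\{t,\alpha\})=\partial_{\bar t}\,\varphi_{\bar\eta}(\{\bar t,\partial_v\alpha\})=\psi_{\bar z}(\partial_v\alpha).\]

For (P2), let $z\in V(E)$ and $\partial_v\alpha=0$. Near $z$, the scheme $V_E$ is defined in an affine space with coordinates $(t,y)$ by equations $y_j=P_j(t,y)$, where the $P_j$ have order at least $2$ at the origin. Substitute $t=\pi^et'$ and $y=\pi^ey'$ with $e$ large, and divide by $\pi^e$. The new equations define a model over $\mathcal O_v$ which is smooth along the closure of $z$. Its local ring at the reduction of $z$ has regular parameters $t'_1,\dots,t'_n,\pi$.

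The difference $\{t,\alpha\}-\{t',\alpha\}$ is a sum of terms in which at least one $t'_i$ is replaced by $\pi^e$. Such a term has no residue along that $t_i$, so $\psi_z(\alpha)=\partial_t\varphi_\eta(\{t',\alpha\})$. Now $\partial_\pi\{t',\alpha\}=0$, hence $\partial_\pi\varphi_\eta(\{t',\alpha\})=0$, and therefore $\partial_v\psi_z(\alpha)=0$.

(ii) Let $z\notin U$ be a closed point with residue field $L$, and let $\alpha\in K_q^M(L)$. Choose an integral curve in $Z_L$ that is smooth at $z$ and meets $U_L$. On its regular proper model, choose a function $f$ with a simple zero at $z$ which is a unit at the other points not mapping to $U$. If $\eta$ is the generic point of the curve, then (RC) applied to $\varphi_\eta(\{f,\alpha\})$ shows that every pairing kills $\alpha\cdot\mathrm{div}(f)$. This cycle lies in $\alpha[z]+C_q(U)$.
\end{proof}

\begin{definition}
A variety $Z$ over a field $k$ is \emph{good} if, for every admissible pair $(K,q)$ with $K\supset k$, the norm $C_q(Z_K)\to K_q^M(K)$ is onto and its kernel is killed by every pairing on $Z_K$.
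\end{definition}

If $Z$ is good for all $\ell$, the tautological pairings show that $N$ is bijective on $\oSK_q(Z_K)$. Goodness is a birational invariant by Proposition \ref{birational}. A proper variety $X$ is good exactly when $N$ is bijective on $SK_q(X_K)$ for all admissible pairs. For instance, $\bb P^1$ is good by Milnor's exact sequence.

\begin{lemma}\label{tools}
A $k$-variety $Z$ is good in each of the following cases.
\begin{itemize}
\item[(i)] There is a morphism $Z'\to Z$, with $Z'$ good, which is onto on $C_q$ for all admissible pairs.
\item[(ii)] $Z_{k'}$ is good for a finite extension $k'/k$ of degree prime to $\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i), lift cycles to $Z'$. In case (ii), the algebra $K\otimes_kk'$ has a residue field $K'$ of degree prime to $\ell$ over $K$. Restrict to $K'$ and take norms.
\end{proof}

The next lemma takes the place of a study of degenerate fibres.

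\begin{lemma}\label{local}
Let $E$ be the fraction field of an excellent henselian discrete valuation ring whose residue field $\kappa$ satisfies $\cd(\kappa)\leq j$, with $j\geq1$. Let $Y$ be a good $E$-variety. For $F/E$ finite, let $U(F)$ be the kernel of the residue on $K_j^M(F)$. Then $U(E)$ is generated by the groups $N_{F/E}U(F)$ with $Y(F)\neq\emptyset$.
\end{lemma}

\begin{proof}
The group $U(F)$ is generated by symbols of units. The kernel of its reduction to the residue field is generated by symbols whose first entry is a principal unit \cite[Prop.~7.1.7]{GS}. Principal units are norms from unramified extensions. Together with Lemma \ref{dim}(i), this shows that $N:U(F')\to U(F)$ is onto when $F'/F$ is unramified. It is also onto when $[F':F]$ is prime to $\ell$.

Let $p$ be the characteristic of $\kappa$ and $[\kappa:\kappa^p]=p^r$, with $r=0$ if $p=0$. Thus $r\leq j$. Writing $u_i=(u_iw)/w$ for suitable units $w$, we see that $U(E)$ is generated by symbols of units $\alpha=\{u_1,\dots,u_j\}$ such that $\bar u_1,\dots,\bar u_r$ is a $p$-basis of $\kappa$. Fix such a symbol. For $i\leq r$, choose $\theta_{i,0}=u_i$ and $\theta_{i,n+1}^p=(-1)^{p-1}\theta_{i,n}$. The field $E_n=E(\theta_{1,n},\dots,\theta_{r,n})$ has ramification index $1$ over $E$, and
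\[\alpha=N_{E_n/E}\{\theta_{1,n},\dots,\theta_{r,n},u_{r+1},\dots,u_j\}.\]

The maximal unramified extension $E_\infty$ of $\bigcup_nE_n$ is a henselian discretely valued field with algebraically closed residue field. Its finite extensions thus have trivial Brauer group. If $E$ has characteristic $p>0$, then by excellence $u_1,\dots,u_r$ and a uniformizer form a $p$-basis of $E$, so $[E_\infty:E_\infty^p]=p$. Hence $\cd(E_\infty)\leq1$, and $Y_{E_\infty}$ has a closed point of degree prime to $\ell$. So $Y$ has a point over an extension of degree prime to $\ell$ of a finite unramified extension of some $E_n$. We conclude by the first paragraph.
\end{proof}

\begin{proposition}\label{fibration}
Let $(K,q)$ be admissible. Let $f:Z'\to Z$ be a smooth morphism of separated $K$-schemes of finite type, all of whose fibres are good varieties. Then $C_q(Z')\to C_q(Z)$ is onto, and every pairing $\varphi'$ on $Z'$ is the pullback of a pairing $\varphi$ on $Z$.
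\end{proposition}

\begin{proof}
The first claim is clear. Let $z\in Z(E)$, with $E/K$ of transcendence degree $d$. The pair $(E,q+d)$ is admissible by Lemma \ref{dim}(ii), and $\varphi'$ restricts to a pairing on the fibre $Z'_z$. Since this fibre is good, there is a unique homomorphism $\varphi_z$ such that
\[\varphi_z(N_{F/E}\beta)=N_{F/E}\varphi'_{z'}(\beta)\]
for all finite $F/E$, all $z'\in Z'_z(F)$ and all $\beta\in\bK(F)$. In particular $\varphi'_{z'}=\varphi_{f(z')}$. Property (P1) follows from this formula and (R1c). By (R3a), in checking (P2) and (P3) we may replace $E$ by a finite subextension of its henselization at $v$.

Suppose $\partial_v\alpha=0$. The residue field $\kappa$ of $v$ has $\cd(\kappa)\leq q+d$. By Lemma \ref{local}, we may assume that $\alpha=\sum N_{F_i/E}\beta_i$, where $Z'_z(F_i)\neq\emptyset$, the valuation $v$ extends uniquely to $F_i$, and $\partial\beta_i=0$. Then $\partial_v\varphi_z(\alpha)=0$ by (R3b) and (P2) for $\varphi'$. This proves (P2).

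Now let $z\in Z(\mathcal O_v)$ and let $\alpha$ be arbitrary. Write $\partial_v\alpha=\sum N_{\kappa_i/\kappa}\bar\beta_i$, with points $\bar z_i'\in Z'_{\bar z}(\kappa_i)$. Choose discrete valuation rings $\mathcal O_i$, finite over $\mathcal O_v$, with residue fields $\kappa_i$ and fraction fields $F_i$. As $f$ is smooth, we may assume that $\bar z'_i$ lifts to $z'_i\in Z'(\mathcal O_i)$ above $z$. Choose $\beta_i\in\bK(F_i)$ with residue $\bar\beta_i$. Then $\alpha-\sum N_{F_i/E}\beta_i$ has no residue, so (P2) gives
\[\partial_v\varphi_z(\alpha)=\sum N_{\kappa_i/\kappa}\,\partial\varphi'_{z'_i}(\beta_i)=\sum N_{\kappa_i/\kappa}\,\varphi'_{\bar z'_i}(\bar\beta_i)=\varphi_{\bar z}(\partial_v\alpha).\qedhere\]
\end{proof}

\begin{corollary}\label{fib}
If $Z'\to Z$ is a smooth morphism of varieties with good fibres, then $Z'$ is good if and only if $Z$ is. In particular, rational varieties are good.\qed
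\end{corollary}

\subsection{Second step: reduction to fields of dimension one}

We call a scheme over a field \emph{elementary} if it is one of the following:
\begin{itemize}
\item[(E1)] the Severi--Brauer variety of a central simple algebra of degree $\ell$;
\item[(E2)] for $\ell=p$, the hypersurface $P_{a,b}:\sum_{i=0}^{p-1}a^ix_i^p=bw^p$ in $\bb P^p$, where $a$ and $b$ are $p$-independent.
\end{itemize}
The hypersurface $P_{a,b}$ has a point over a field exactly when $a$ and $b$ are $p$-dependent in that field.

\begin{proposition}\label{elementary}
If $(K,q)$ is admissible and $P$ is elementary over $K$, then $N:SK_q(P)\to K_q^M(K)$ is bijective.
\end{proposition}

\begin{proof}
In characteristic $0$, Kahn and Levine \cite[Thm.~8.2.2(2)]{KL} deduce from the Rost--Voevodsky theorem an exact sequence
\[0\to SK_q(P)\xrightarrow{N}K_q^M(K)\to H^{q+2}_\ell(K),\]
and the last group is zero. (They write the first term as $H^q(K,\bb Z_A(q))$, where $A$ is the algebra and $\bb Z_A$ is the zeroth slice of the motive $M(P)$. The other slices are of the form $\bb Z_B(i)[2i]$ with $i>0$. They do not contribute to $SK_q(P)=\mathrm{Hom}(\bb Z,M(P)(q)[q])$, since $H^m(K,\bb Z_B(n))=0$ for $m>n$. See also \cite[App.~C]{Mat}.) In particular, varieties of type (E1) are good in characteristic $0$.

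Now let $p>0$. Let $\mathcal O$ be a complete discrete valuation ring of characteristic $0$, containing $\mu_p$, with residue field $K$. Its fraction field $E$ has $\cd(E)\leq q+2$ \cite[Thm.~3]{Kato}. We construct a flat projective $\mathcal O$-scheme $\mathcal P$ with special fibre $P$ such that:
\begin{itemize}
\item[$\bullet$] the smooth locus $V$ of $\mathcal P_E$ is a good variety;
\item[$\bullet$] each closed point $x\in P$ lifts to a point of $\mathcal P(\mathcal O')$ generically in $V$, for some discrete valuation ring $\mathcal O'$, finite over $\mathcal O$, with residue field $K(x)$.
\end{itemize}
In case (E1), it suffices to lift the algebra to an Azumaya algebra over $\mathcal O$.

In case (E2), lift $a,b$ to $\tilde a,\tilde b$, let $\theta^p=\tilde a$, and define $\mathcal P$ by
\[N_{\mathcal O[\theta]/\mathcal O}\Big(\sum x_i\theta^i\Big)=\tilde bw^p.\]
Let $V_0\subset V$ be the locus $w\neq0$, and let $Q$ be the Severi--Brauer variety of the symbol algebra $(\tilde a,\tilde b)$. By Hilbert's Theorem 90, both projections of $V_0\times Q$ have rational fibres, so $V$ is good. If $w(x)\neq0$, differentiating the equation with respect to $b$ shows that $P$ is regular at $x$. We then obtain $\mathcal O'$ by dividing $\widehat{\mathcal O}_{\mathcal P,x}$ by lifts of regular parameters of $\mathcal O_{P,x}$. If $w(x)=0$, then $K(x)$ contains $a^{1/p}$, and we choose $\mathcal O'\supset\mathcal O[\theta]$. We lift $x$ to the linear space $w=\sum x_i\theta^i=0$, generically outside its Galois conjugates. This lift lies in $V$.

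The residue map $C_{q+1}(\mathcal P_E)\to C_q(P)$ commutes with $N$. It induces a map $SK_{q+1}(\mathcal P_E)\to SK_q(P)$, because $\partial\circ\partial=0$ on excellent schemes \cite[\S49]{EKM}. Since $V$ is good and $K_{q+1}^M(E)\to K_q^M(K)$ is onto, the norm is onto for $P$.

Let $c\in C_q(P)$ have norm zero. It is the residue of some $\tilde c\in C_{q+1}(V)$, and $N(\tilde c)$ has no residue. By Lemma \ref{local}, we can change $\tilde c$, keeping its residue, so that $N(\tilde c)=0$. Then $\tilde c$ vanishes in $SK_{q+1}(\mathcal P_E)$ as $V$ is good, and so $c$ vanishes in $SK_q(P)$.
\end{proof}

\begin{definition}
A class $\cT$ of fields is \emph{stable} if, for each $E\in\cT$, every finite extension of $E$ of degree prime to $\ell$ lies in $\cT$, and every elementary $E$-scheme has a point over some extension of $E$ in $\cT$.
\end{definition}

\begin{lemma}\label{stable}
The following classes are stable.
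\begin{itemize}
\item[(i)] The extensions $E/k$ such that $Z_E$ is not good, for a given $k$-variety $Z$.
\item[(ii)] The finite extensions $L/K$ such that $I(L)\neq K_q^M(L)$, where $(K,q)$ is admissible and the $I(L)\subset K_q^M(L)$ are submodules preserved by norms.
\end{itemize}
\end{lemma}

\begin{proof}
Part (ii) follows from the surjectivity in Proposition \ref{elementary}. In (i), extensions of degree prime to $\ell$ are covered by Lemma \ref{tools}(ii). Let $P$ be elementary over $E$, and suppose that $Z$ is good over every extension of $E$ where $P$ has a point. We show that $Z_E$ is good.

Let $(K,q)$ be admissible with $K\supset E$, and work over $K$. We may assume $P(K)=\emptyset$, so that $P$ is still elementary. Apply Proposition \ref{fibration} to $Z\times P\to P$ and Proposition \ref{elementary} to $P$. We find that $N$ is onto on $C_q(Z\times P)$ and that its kernel is killed by all pairings. Over each finite extension of $K$, the scheme $P$ is elementary or has a point. Hence $C_q(Z\times P)\to C_q(Z)$ is onto, and both properties pass to $Z$.
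\end{proof}

The next construction is a variant of Merkurjev's towers; compare \cite[\S3]{ILA2}.

\begin{lemma}\label{limit}
Let $\cT$ be stable and $E\in\cT$. There is an extension $F/E$ such that:
\begin{itemize}
\item[$\bullet$] $\cd(F)\leq1$, and all finite extensions of $F$ have degree a power of $\ell$;
\item[$\bullet$] every finitely generated $E$-subalgebra of $F$ has an $E$-homomorphism to a field in $\cT$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider three conditions on a field: every polynomial of degree prime to $\ell$ has a root; every central simple algebra of degree $\ell$ is split; and, if $\ell=p$, every $P_{a,b}$ has a point. Over a countable field they amount to countably many requirements. Over a field in $\cT$, any single requirement can be met in an extension in $\cT$.

Let $S\subset E$ be finite. By diagonal enumeration, we build a chain of extensions of $E$ in $\cT$, and a chain of countable subfields of them, whose union $F_S$ contains $S$ and satisfies the three conditions. Let $F$ be the ultraproduct of the $F_S$ along an ultrafilter containing all the sets $\{S: S\ni e\}$ for $e\in E$. Then $F$ contains $E$ and satisfies the three conditions. A finite system of equations over $E$ that is solvable in $F$ is solvable in some $F_S$, hence in a field of $\cT$.

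By the first condition, all finite extensions of $F$ have degree a power of $\ell$. By the second, $\Br(F)[\ell]=0$ (Merkurjev--Suslin, or Teichm\"uller if $\ell=p$). For $F'/F$ finite and separable, $R_{F'/F}\mu_\ell$ is a successive extension of copies of $\mu_\ell$, so $\Br(F')=0$. Finally $[F:F^p]\leq p$, so a finite purely inseparable extension of $F'$ is isomorphic to $F'$. Thus $\cd(F)\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Only (b)$\Rightarrow$(a) needs proof. Suppose that $X$ is not good, and apply Lemma \ref{limit} to the class of Lemma \ref{stable}(i). By (b), $X_F$ has a zero-cycle of degree $1$, hence a rational point. So $X$ has a point $x_0$ over a field over which it is not good.

To get a contradiction, it suffices to show that $\alpha([x]-[x_0])=0$ in $SK_q(X_K)$ for all admissible $(K,q)$ over that field, all $x\in X(K)$ and all $\alpha\in K_q^M(K)$. Let $I(L)\subset K_q^M(L)$ be the annihilator of $[x]-[x_0]$. If $I(K)\neq K^M_q(K)$, apply Lemma \ref{limit} to the class of Lemma \ref{stable}(ii). By (b), we have $[x]=[x_0]$ in $\CH_0$ over the resulting field, hence over the fraction field of a regular finitely generated subalgebra. By specialization, this equality holds over some $L$ with $I(L)\neq K_q^M(L)$, which is absurd.
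\end{proof}

\subsection{Third step: homogeneous spaces}

We write $H_n$ for the $n$-th Frobenius kernel of a group scheme $H$, and we say that $H$ has height one if $H=H_1$. For $n$ large, $H/H_n$ is smooth \cite[VII$_{\rm A}$, 8.3]{SGA3}.

\subsubsection{Lifting a derivation}\label{derivation}

The following construction will be used twice. Let $Y$ be a homogeneous space under a smooth linear group $G$ over an imperfect field $F$. Let $L=F(a_1^{1/p},\dots,a_r^{1/p})$ have degree $p^r$, and let $y\in Y(L)$. The scheme $S=\Spec L$ is a torsor under $D=\mu_p^r$.

The automorphisms of $G\times S$ that commute with the left action of $G$ and lie over an element of $D$ form an affine group scheme $R_{L/F}(G_L)\rtimes D$. Let $\Lambda$ be the closed subgroup scheme that preserves the map
\[o:G\times S\to Y,\qquad(h,s)\mapsto h\cdot y(s).\]
Suppose that $g\in G(L)$ satisfies $g\cdot y\in Y(F)$. Conjugating $D$ by $(h,s)\mapsto(hg(s),s)$ then gives a section $\sigma_g:D\to\Lambda$, which preserves the graph of $g$.

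Choose $\delta\in\Lie(D)=F^r$ with coordinates linearly independent over $\bb F_p$. By Moore's determinant, the $\delta^{[p^i]}$ span $\Lie(D)$. Let $R$ be $F$ or $F[t]$, and suppose that $\nabla\in\Lie(\Lambda)\otimes R$ lifts $\delta$. The $\nabla^{[p^i]}$ commute with each other. The saturation of their span is therefore a commutative restricted Lie subalgebra and a direct summand. By \cite[VII$_{\rm A}$, \S7]{SGA3}, it is the Lie algebra of a finite flat commutative subgroup scheme $C_\nabla\subset\Lambda_R$ of height one. Every fibre of $C_\nabla$ maps onto $D$.

\subsubsection{Rational points}

\begin{proposition}\label{points}
If $\cd(F)\leq1$, every homogeneous space $Y$ under a unirational $F$-group $G$ has a rational point.
\end{proposition}

\begin{proof}
For $F$ perfect, this is the theorem of Springer and Steinberg \cite[III.2.4]{GC}. Assume $F$ imperfect. The quotient $Y/G_n$ is a homogeneous space under $G^{(p^n)}$. For $m$ large, $Y/G_m$ has smooth stabilizers, and then $Y/G_{m+n}=(Y/G_m)^{(p^n)}$. The perfect case thus shows that $Y/G_n$ has an $F$-point for $n$ large. By descending induction, we may assume that $Y/G_1$ has an $F$-point.

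This point gives an orbit map $G^{(p)}\to Y/G_1$. The fibre product $G^{(p)}\times_{Y/G_1}Y$ is again homogeneous under $G$: if $Y$ is geometrically $G/H$, it is $G/H_1$. Replacing $Y$ by it, we get an equivariant map $\pi:Y\to G^{(p)}$ which is bijective on geometric points.

Let $L=F^{1/p}$. Choose $y_0\in Y(F_s)$, and choose $g\in G(L\otimes_FF_s)$ whose image in $G^{(p)}$ is $\pi(y_0)$. Then $y=g^{-1}y_0$ is the only point above $1$, so it lies in $Y(L)$. Apply \S\ref{derivation} to $y$. The map $\Lambda\to D$ has the section $\sigma_g$ over $F_s$, so $\delta$ lifts to some $\nabla\in\Lie(\Lambda)$. Put $C=C_\nabla$.

The kernel $C'$ of $C\to D$ is a successive extension of copies of $\alpha_p$ and of groups of multiplicative type. Since $\cd(F)\leq1$, we have $H^2(F,C')=0$. So $S$ lifts to a $C$-torsor $Q\to S$. The quotient of $(G\times S)\times_SQ$ by $C$ is a $G$-torsor over $F$, and $o$ maps it to $Y$. It has a rational point by (U3).
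\end{proof}

By Lemma \ref{limit} and this proposition, a homogeneous space over a field in a stable class has a point over a field in that class. Applying this to the two classes of Lemma \ref{stable}, with $I(L)$ the image of the norm, we obtain:

\begin{corollary}\label{reduce}
Let $Y$ be a homogeneous space under a unirational $k$-group.
\begin{itemize}
\item[(i)] If $Y_E$ is good for every $E/k$ with $Y(E)\neq\emptyset$, then $Y$ is good.
\item[(ii)] The norm $C_q(Y_K)\to K_q^M(K)$ is onto for every admissible $(K,q)$ with $K\supset k$.\qed
\end{itemize}
\end{corollary}

\subsubsection{D\'evissage of the stabilizers}

Let $G$ and $G'$ be unirational groups that are good as varieties. Their torsors are good by Corollary \ref{reduce}(i). If a group scheme $H$ embeds in both, the projections from $(G\times G')/H$ show that $G/H$ is good if and only if $G'/H$ is. We then say that \emph{$BH$ is good}. Every affine $H$ of finite type has such an embedding, with $G=\GL_n$.

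\begin{lemma}\label{extension}
Let $1\to H'\to H\to H''\to1$ be exact. Assume that $BH''$ is good, and that $B\tilde H'$ is good for every twist $\tilde H'$ of $H'$ by an $H$-torsor over an extension field. Then $BH$ is good.
\end{lemma}

\begin{proof}
Embed $H$ in $\GL_a$ and $H''$ in $\GL_b$. The map $(\GL_a\times\GL_b)/H\to\GL_b/H''$ is smooth. Its fibres are homogeneous under $\GL_a$, and the stabilizers of their points are twists $\tilde H'$. Apply Corollaries \ref{reduce}(i) and \ref{fib}.
\end{proof}

\begin{proposition}\label{BH}
For every affine group scheme $H$ of finite type over a field, $BH$ is good.
\end{proposition}

\begin{proof}
\emph{1st case: $H$ is unirational.} The map $\GL_n\to\GL_n/H$ is onto on $C_q$ by Corollary \ref{reduce}(ii), so Lemma \ref{tools}(i) applies. It follows that tori are good varieties, since each is the quotient of a quasi-trivial torus by a subtorus.

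\medskip\noindent
\emph{2nd case: $H$ is finite \'etale.} We use Sylow subgroups and cyclic quotients, as Harpaz and Wittenberg do in \cite{HW}, and we argue by induction on the order. By Lemma \ref{tools}(ii), we may assume that the Galois group acts on $H$ through an $\ell$-group, and that the base field contains $\mu_\ell$ if $\ell\neq p$. Some $\ell$-Sylow subgroup $H'$ is then Galois stable. The map $\GL_n/H'\to\GL_n/H$ has degree prime to $\ell$, so by Lemma \ref{tools}(i) we may assume $H=H'$. If $H\neq1$, it has a constant quotient $\bb Z/\ell$. Now $B(\bb Z/\ell)$ is good, as one sees by embedding $\bb Z/\ell$ in $\bb G_m$ or $\bb G_a$. Lemma \ref{extension} concludes.

\medskip\noindent
\emph{3rd case: $H$ is commutative of height one.} By Lemma \ref{extension}, we may assume that $H$ is $\alpha_p$ or of multiplicative type. It embeds in $\bb G_a$ or in a torus, and the quotient is again $\bb G_a$ or a torus.

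\medskip\noindent
\emph{4th case: $H$ has height one.} Let $G=\GL_n$ and $Y=G/H$, with base point $y$. Let $x\in Y(F)$ for some extension $F$. It suffices to find a good $F$-variety $W$ and a map $W\to Y_F$ such that $x$ and $y$ lift to $W(F)$. Indeed, for every admissible pair and every pairing this gives $\varphi_x=\varphi_y$ at all closed points $x$, whence $\varphi_*=\varphi_y\circ N$.

The Frobenius morphism of $G$ factors through $Y$, so $x=g\cdot y$ with $g\in G(L)$ for a finite subextension $L$ of $F^{1/p}/F$. If $L=F$, take $W=G$. Otherwise apply \S\ref{derivation} to $y\in Y(L)$. There are two sections $\sigma_1$ and $\sigma_g$. Put
\[\nabla=(1-t)\,d\sigma_1(\delta)+t\,d\sigma_g(\delta),\qquad C=C_\nabla\subset\Lambda\times\bb A^1.\]
The fibre of $C$ at $t=0$ contains $\sigma_1(D)$, and its fibre at $t=1$ contains $\sigma_g(D)$. Embed $\Lambda$ in $\GL_m$. Then $C$ acts freely on the affine $\bb A^1$-scheme $(G\times S)\times\GL_m\times\bb A^1$. Let $W$ be the quotient. It is flat over $\bb A^1$, and $o$ induces a map $W\to Y_F$.

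Since $C_t\to D$ is onto, each fibre $W_t$ is geometrically the quotient of $G\times\GL_m$ by $\mathrm{Ker}(C_t\to D)$. It is thus a homogeneous space with commutative stabilizers of height one. It is good by the 3rd case and Corollary \ref{reduce}(i), so $W$ is a good variety by Corollary \ref{fib}. The quotient of $(\text{graph of }g)\times\GL_m\times\{1\}$ by $\sigma_g(D)$ is a $\GL_m$-torsor over $F$. It has a rational point, which gives a point of $W(F)$ above $x$. The same argument at $t=0$ gives one above $y$.

\medskip\noindent
\emph{5th case: $H$ is arbitrary.} By Lemma \ref{extension} and induction on the order, the 4th case covers all infinitesimal groups. In positive characteristic we may therefore replace $H$ by $H/H_n$. So we may assume that $H$ is smooth, and then replace it by any Frobenius twist $H^{(p^n)}$. The identity component is unirational over the perfect closure, hence after such a twist. Its twists by $H$-torsors are then unirational by (U1). Lemma \ref{extension} and the first two cases conclude.
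\end{proof}

\begin{theorem}\label{good}
Every homogeneous space under a unirational group $G$ is good.
\end{theorem}

\begin{proof}
By Proposition \ref{BH} and Corollary \ref{reduce}(i), it suffices to show that $G$ is good as a variety. If $G$ is commutative, it is a quotient of the rational group $R_{A/k}\bb G_m$ by (U2), and Proposition \ref{BH} applies. If $G$ is solvable, apply Corollary \ref{fib} to $G\to G/[G,G]$ and use induction on the dimension.

In general, $G$ is birational to the variety of pairs $(T,g)$, where $T$ is a maximal torus and $g$ centralizes $T$ \cite[XIII, 3.1]{SGA3}. This variety is smooth over the variety of maximal tori, which is rational \cite[XIV, 6.1]{SGA3}. The fibres are Cartan subgroups, so they are nilpotent, and they are unirational by (U1). Corollary \ref{fib} concludes.
\end{proof}

\begin{proof}[Proof of the Main Theorem and of Theorem \ref{relative}]
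Let $Y\to X$ be a dominant morphism of varieties whose function field extension is of homogeneous type. Spreading out the groups, their actions and their unirational parametrizations, we get smooth surjections $Z_n\to\dots\to Z_0$ with $Z_n$ open in $Y$ and $Z_0$ open in $X$. Their fibres are dense open subsets of homogeneous spaces under unirational groups, so they are good by Theorem \ref{good}.

When $X$ is a point, Corollary \ref{fib} shows that iterated homogeneous spaces are good. This gives (a)$\Rightarrow$(b) in the Main Theorem, and Proposition \ref{easy} completes its proof.

Now let $X$ and $Y$ be proper. By Propositions \ref{fibration} and \ref{birational}(i), the tautological pairing of $Y$ descends from $Z_n$ to $Z_0$ and extends to $X$. It induces a map $s:SK_q(X)\to SK_q(Y)$. By Proposition \ref{birational}(ii), the groups $C_q(Z_n)$ and $C_q(Z_0)$ generate $SK_q(Y)$ and $SK_q(X)$. Hence $s\circ f_*$ is the identity, and $f_*$ is onto because $C_q(Z_n)\to C_q(Z_0)$ is.
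\end{proof}

\section{The optimal class of groups}\label{optimal}

We need Kato's relative perfection \cite[\S1]{Kato2}. Let $E$ be a field with $p$-basis $\{t\}$. For a quasi-projective $E$-variety $V$, let $\rho V$ be its Weil restriction along the Frobenius of $E$. This is again a variety, and there is a natural dominant map $\pi:\rho V\to V$ which is bijective on $E$-points. In \'etale coordinates, it is given by $x=\sum_{i<p}t^ix_i^p$. Hence the field
\[E\langle V\rangle:=\bigcup_mE(\rho^mV)\]
has $p$-basis $\{t\}$. The functor $\rho$ preserves products, open immersions, smooth morphisms and affine spaces. So it preserves rationality, both over $E$ and over $E_s$.

\begin{proof}[Proof of Theorem \ref{groups}]
Assume (c), and suppose that a homogeneous space $Z$ under $G_K$ is not good for some $\ell$. Apply Lemma \ref{limit} to the class of Lemma \ref{stable}(i). The group $G_F$ is unirational by (c). Spreading out, we find a field over which $G$ is unirational and $Z$ is not good. This contradicts Theorem \ref{good}. Thus (c) implies (b), which implies (a).

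Assume now that (c) fails for a field $F_0$. Then $F_0$ is imperfect, with a $p$-basis $\{t\}$, and by (U1) we may take it separably closed. We use two results of Rosengarten. Over $F_0$, extensions of unirational groups are unirational \cite[Thm.~2.4]{Ros2}. Moreover, the formation of the largest unirational subgroup $G^{\rm uni}$ commutes with separable field extensions \cite[\S7]{Ros1}.

The group $U=G/G^{\rm uni}$ is unipotent and not unirational. Its abelianization is not unirational either: otherwise iterated commutators would show that all the lower central quotients of $U$ are. So $A=U^{\rm ab}/(U^{\rm ab})^{\rm uni}$ is a nontrivial commutative unipotent quotient of $G$ with $A^{\rm uni}=1$. Consequently:
\begin{itemize}
\item[$(*)$] If $E/F_0$ is separable and $V$ is an $E$-variety that is rational over $E_s$, every rational map from $V$ to an $A_E$-torsor is constant, with value an $E$-point.
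\end{itemize}

Embed $A$ in $\GL_n$, and let $\lambda:\GL_n\to B=\GL_n/A$ be the projection. Let $Y$ be its generic fibre, viewed as an $A$-torsor over $E=F_0\langle B\rangle$. We claim that $Y(E)=\emptyset$. Otherwise there is a rational map $x:\rho^mB\dashrightarrow\GL_n$ with $\lambda\circ x=\pi^m$. Then
\[v\longmapsto x\big((\rho^m\lambda)(v)\big)^{-1}\,\pi^m(v)\]
is a rational map $\rho^m\GL_n\dashrightarrow A$, so it is constant by $(*)$. But multiplying $v$ on the right by $a\in(\rho^mA)(F_0)=A(F_0)$ multiplies its value by $a$. Since $A(F_0)\neq1$, this is a contradiction.

Take $\ell=p$, and let $\cT$ be the class of extensions $E'/E$ with $p$-basis $\{t\}$ and $Y(E')=\emptyset$. It is closed under extensions of degree prime to $p$, because $A$ is killed by a power of $p$. An elementary scheme $P$ over $E'\in\cT$ is necessarily of type (E1), and $E'\langle P\rangle$ lies in $\cT$ by $(*)$. So $\cT$ is stable. Lemma \ref{limit} gives a field $F$ with $\cd(F)\leq1$ and $Y(F)=\emptyset$, all of whose finite extensions have degree a power of $p$. The homogeneous space $Y_F$ under $G_F$ has no zero-cycle of degree $1$, so (a) fails for $q=0$.
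\end{proof}

\end{document}
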